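\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pa}{\mathcal P}
\newcommand{\La}{\mathcal L}
\newcommand{\Lt}{\widetilde{\mathcal L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{b\cdot\nabla}
\newcommand{\cn}{c\cdot\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Ass}{Assumption}

\title{Large noise homogenization: a sharp criterion,\\ and elliptic diffusions in arbitrary domains}
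\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov processes with generator $\gamma\La_1+\La_0$ as $\gamma\to\infty$. We first turn the homogenization theorem of Faure and Rousset into an equivalence: for a Feller dominant process, under their assumptions on the perturbed family, pseudo-path convergence holds if and only if the limit kernel of the dominant process is continuous. No stochastic flow and no randomness of the hitting point are needed. We then show that, for a time-changed elliptic diffusion perturbed by a Lipschitz drift, the assumptions on the limit kernel and on the effective generator can all be dropped. Homogenization holds from every interior point of any bounded open set preserved by the drift. The limit is the boundary process of an obliquely reflected diffusion, and the whole path converges to that diffusion after a change of clock.
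\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{The large noise problem.}
Let $X^\gamma$ be a c\`adl\`ag Markov process on a Polish space $E$, with formal generator $\gamma\La_1+\La_0$. Suppose that the \emph{dominant process}, generated by $\La_1$, ends up in a closed set $E_\eff$, and write $\Pa(x,\cdot)$ for its limit law when it starts at $x$. Since $\La_1\Pa=0$, one expects $X^\gamma$ to converge to the process on $E_\eff$ generated by $\La_\eff=\La_0\Pa$.

Faure and Rousset \cite{FR} proved this for the pseudo-path topology of \cite{MZ}, under eight assumptions. They single out two ingredients: the continuity of $\Pa$, and a regular effective generator with a well-posed martingale problem. They also require the dominant process to be a stochastic flow, to converge in probability, and to have a non-deterministic limit from every point outside $E_\eff$.

\paragraph{The elliptic model.}
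A motivating example in \cite{FR} is
\begin{equation}\label{model}
E=\overline D,\qquad E_\eff=\partial D,\qquad \La_1=\sigma^2\Lt,\qquad \La_0=\bn .
\end{equation}
Here $D\subset\R^d$ is open, $\Lt$ is elliptic, $\sigma$ vanishes on $\partial D$ and $b$ points inward. Then $\Pa$ is a harmonic measure and $\La_\eff$ is an oblique Dirichlet-to-Neumann operator. The assumptions are checked in \cite{FR} for the Laplacian in a ball. They can fail in rough domains: $\Pa$ is discontinuous at an irregular boundary point, and $\nabla\Pa\ph$ can be unbounded for smooth $\ph$ at a re-entrant corner.

\paragraph{Previous work.}
Finite effective spaces were treated in \cite{BBCCNP,F}. Kurtz \cite{K73} proved a semigroup version of the limit, assuming strong convergence of the ergodic means of the dominant semigroup and a range condition on the limit generator. Processes forced onto a subset by a large drift were studied by Katzenberger \cite{Ka} and, by martingale problems, by Adeosun and Pfaffelhuber \cite{AP}. These works need a deterministic projection onto the slow variables.

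Obliquely reflected diffusions are classical in smooth domains \cite{SV} and under cone conditions \cite{DI}. In simply connected planar domains they were constructed by conformal mapping in \cite{BCMR}. For oblique derivative problems in Lipschitz domains, see \cite{Li,DL}.

\paragraph{New results.}
Theorem~\ref{T1} works in the general setting. It removes the randomness of the hitting point, and weakens convergence in probability to Ces\`aro convergence in law. It replaces the stochastic flow by a condition that is necessary when $\La_0=0$ and automatic for Feller processes. In the Feller case, continuity of $\Pa$ is necessary and sufficient.

Theorem~\ref{T2} removes both main ingredients of \cite{FR} for the model \eqref{model}. The set $D$ is any bounded open set preserved by the flow of $b$. The field $b$ is only Lipschitz, and may vanish or be tangent to the boundary. The proof rests on two facts. The flow of $b$ almost preserves Dirichlet energy, which gives a resolvent estimate in $H^1$ that is uniform in $\gamma$. The reversed flow preserves $H^1_0(D)$, which lets us solve the limit problem without describing the boundary.

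Theorem~\ref{T2} concerns interior starting points, and some such restriction is unavoidable (Section~\ref{star}). Theorem~\ref{T3} allows all starting points under a capacity density condition. We do not know whether Wiener regularity would suffice there.

Several ideas are borrowed. The test functions $\Pa\ph$ and the scheme of Section~\ref{S2} come from \cite{FR}. Invariance of limiting occupation measures is the averaging idea of \cite{K92}. The clock of Section~\ref{ell} is the one used for constrained processes in \cite{K90}. Reading an oblique boundary condition as a Dirichlet condition for $\bn u$ is a classical device in the theory surveyed in \cite{Li}.

\paragraph{Link with reflected diffusions.}
In a smooth domain, $\La_0\Pa$ also generates the boundary process of a reflected diffusion; see \cite{Hsu} for normal reflection. Explaining this coincidence is left as an open problem in \cite{FR}. Theorem~\ref{T2} gives an explanation: run on a suitable clock, $X^\gamma$ converges locally uniformly in law to the reflected diffusion, and the original time becomes its boundary local time.

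\paragraph{Organization.}
Section~\ref{S1} states the results. Sections~\ref{S2} and~\ref{S3} prove them, and Section~\ref{S4} gives examples. The appendices contain the classical tools and a H\"older estimate.

\section{Setting, assumptions and main theorems}\label{S1}

\subsection{Notation}
\begin{itemize}
\item $P_t$ and $P^\gamma_t$ are the transition kernels of the dominant process and of $X^\gamma$, and $\overline P_T=T^{-1}\int_0^TP_t\dd t$. \emph{Feller} means that each $P_t$ preserves $C_b(E)$.
\item $\Pr(E)$ is the space of probabilities on $E$, with weak convergence.
\item $\rho=\min(1,\dist(\cdot,E_\eff))$.
\item The \emph{pseudo-path topology} is that of convergence in $e^{-t}\dd t$-measure.
\end{itemize}

\subsection{Setting and assumptions}

\begin{Ass}[Ces\`aro limit]\label{A1}
For each $x$, $\overline P_T(x,\cdot)$ converges as $T\to\infty$ to some $\Pa(x,\cdot)\in\Pr(E_\eff)$. If $x\in E_\eff$, this limit is $\delta_x$.
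\end{Ass}

The next four are Assumptions 3, 6, 7 and the uniqueness part of Assumption 8 in \cite{FR}.

\begin{Ass}[Compact containment]\label{A2}
Given a compact $\cK$ and $T,\eps>0$, there is a compact $\cK'$ with the following property. From any point of $\cK$, each $X^\gamma$ stays in $\cK'$ up to time $T$, and the dominant process stays in $\cK'$ forever, with probability at least $1-\eps$.
\end{Ass}

\begin{Ass}[Continuous perturbation]\label{A3}
For $f\in C_b(E)$ and $t\ge0$, $P^\gamma_{t/\gamma}f\to P_tf$ uniformly on compact sets.
\end{Ass}

\begin{Ass}[Effective generator]\label{A4}
A vector space $\cD_\eff\subset C_b(E_\eff)$ contains the constants, determines measures, and contains a sequence $(\ph_i)$ separating points. For each $\ph\in\cD_\eff$ there is a bounded Borel function $\La_0\Pa\ph$ on $E$, continuous at the points of $E_\eff$, such that
\begin{equation}\label{mart}
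\Pa\ph(X^\gamma_t)-\int_0^t\La_0\Pa\ph(X^\gamma_s)\dd s
\end{equation}
is a martingale for all $\gamma$ and all starting points. Its restriction to $E_\eff$ is $\La_\eff\ph$.
\end{Ass}

\begin{Ass}[Uniqueness]\label{A5}
For each initial law, the martingale problem $(\La_\eff,\cD_\eff)$ has at most one c\`adl\`ag solution in law.
\end{Ass}

\begin{Rem}[On the test functions]
Only separation of points is listed in \cite{FR}, but Step~4 of the proof there uses that $\cD_\eff$ determines measures, in order to identify the initial law. The two properties agree for algebras.
\end{Rem}

\subsection{Elliptic diffusions with Lipschitz coefficients}\label{ell}

Let $D\subset\R^d$, $d\ge2$, be bounded and open. Let $b,\beta$ (vectors), $\Sigma$ (a square matrix) and $\sigma$ (a scalar) be bounded Lipschitz functions on $\R^d$, and let $\phi_t$ be the flow of $b$. We assume only that
\begin{equation}\label{hyp}
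a=\tfrac12\Sigma\Sigma^T\text{ is uniformly elliptic},\qquad \{\sigma\ne0\}=D,\qquad \phi_t(D)\subset D\quad(t\ge0).
\end{equation}
With $\Lt=a:\nabla^2+\beta\cdot\nabla$, the model \eqref{model} is
\begin{equation}\label{sde}
\dd X^\gamma_t=\sqrt\gamma\,(\sigma\Sigma)(X^\gamma_t)\dd W_t+\gamma(\sigma^2\beta)(X^\gamma_t)\dd t+b(X^\gamma_t)\dd t .
\end{equation}
Here $\Pa(x,\cdot)$ is the exit law from $D$ of the diffusion generated by $\Lt$. To see the fast excursions, we change the clock:
\[
A_t=\gamma\int_0^t\sigma^2(X^\gamma_r)\dd r,\qquad L^\gamma=\text{the inverse of }t\mapsto t+A_t,\qquad Z^\gamma_s=X^\gamma_{L^\gamma_s}.
\]
The pair $(Z^\gamma,L^\gamma)$ belongs to the space $\Omega$ of pairs $(Z,L)$ in which $Z$ is a continuous path in $\overline D$ and $L$ is non-decreasing, $1$-Lipschitz and null at $0$. This space is Polish for locally uniform convergence. On $\Omega$ we put
\[
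K_s=s-L_s,\qquad \tau_t=\inf\{s:L_s>t\}.
\]

\subsection{Main homogenization theorems}

In the general setting, we say that \emph{homogenization holds} if, whenever $\gamma_n\to\infty$ and $\mu_n\to\mu$ in $\Pr(E)$, the process $X^{\gamma_n}$ with initial law $\mu_n$ converges in law, for the pseudo-path topology, to a c\`adl\`ag solution of $(\La_\eff,\cD_\eff)$ with initial law $\mu\Pa$. Consider the conditions
\begin{align}
&\lim_{T\to\infty}\ \limsup_{y\to x}\ \overline P_T\rho(y)=0\quad\text{for all }x\in E,\tag{N}\label{N}\\
&\lim_{t\to\infty}P_t\rho=0\quad\text{uniformly on compact sets}.\tag{U}\label{U}
\end{align}

\begin{The}[Sharp criterion]\label{T1}
Let Assumptions \ref{A1}--\ref{A5} hold.
\begin{enumerate}
\item[(i)] If the dominant process is Feller, homogenization holds if and only if $x\mapsto\Pa(x,\cdot)$ is continuous.
\item[(ii)] In general, homogenization holds if $\Pa$ is continuous and \eqref{N} holds. Both conditions are necessary when $\La_0=0$.
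\item[(iii)] Assume the conditions of (ii). Under \eqref{U}, the finite-dimensional laws at positive times also converge, and \eqref{U} is necessary for this when $\La_0=0$. Condition \eqref{U} holds if $\Pa(x,\cdot)$ is not a Dirac mass for any $x\notin E_\eff$.
\end{enumerate}
For a given $\mu$, the convergence statements use uniqueness only for the initial law $\mu\Pa$.
\end{The}

The flow assumed in \cite{FR} is Feller, so the main theorem of that paper is a special case of (i). The sufficiency of \eqref{U} is essentially in \cite{FR}.

The next two theorems use none of Assumptions \ref{A1}--\ref{A5}.

\begin{The}[Arbitrary domains]\label{T2}
Assume \eqref{hyp}, and let $\Law(X_0^\gamma)\to\mu$ in $\Pr(\overline D)$, with $\mu(D)=1$.
\begin{enumerate}
\item[(i)] $(Z^\gamma,L^\gamma)$ converges in law in $\Omega$ to a pair $(Z,L)$ whose law does not depend on $\sigma$. It satisfies
\begin{equation}\label{sko}
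Z_s=Z_0+M_s+\int_0^s\beta(Z)\dd K+\int_0^sb(Z)\dd L,
\end{equation}
where $M$ is a continuous martingale with $\mathrm d\langle M\rangle=2a(Z)\dd K$. Moreover $\mathrm dK$ is carried by $\{Z\in D\}$, $\mathrm dL$ is carried by $\{Z\in\partial D\}$, and $L_\infty=\infty$.
\item[(ii)] $X^\gamma$ converges in law to $X^\infty_t=Z_{\tau_t}$, for the pseudo-path topology and in finite-dimensional laws at positive times. The limit is c\`adl\`ag in $\partial D$ and has initial law $\mu\Pa$. The process $(X^\infty_t)_{t>0}$ is a homogeneous Markov process.
\item[(iii)] For large $\lambda$ and Lipschitz $g$, the function $u(x)=\E_x\int_0^\infty e^{-\lambda t}g(X^\infty_t)\dd t$, where $x=Z_0\in D$, belongs to $H^1(D)$ and satisfies
\[
\Lt u=0\text{ in }D,\qquad \lambda u-\bn u-g\in H^1_0(D).
\]
\end{enumerate}
\end{The}

Part (iii) is the resolvent equation of $\La_0\Pa$, with boundary values in the Sobolev sense.

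\begin{The}[All initial laws]\label{T3}
Assume \eqref{hyp} and, for some $\kappa>0$,
\begin{equation}\label{cdc}
\operatorname{cap}\big(\overline B(y,r)\setminus D,\,B(y,2r)\big)\ge\kappa r^{d-2}\qquad(y\in\partial D,\ 0<r\le1),
\end{equation}
where $\operatorname{cap}$ is the condenser capacity. Then Theorem~\ref{T2} holds for every $\mu\in\Pr(\overline D)$, and $X^\infty$ is a Feller process on $\partial D$. Its generator has a core of functions $\ph$ for which $\bn\Pa\ph$ extends continuously to $\overline D$. On this core it is given by the boundary values of $\bn\Pa\ph$.
\end{The}

Condition \eqref{cdc} holds for all Lipschitz domains and all simply connected planar domains.

\begin{Rem}[The classical reflected diffusion]
Suppose $\phi_t(\overline D)\subset D$ for $t>0$. Then $K$ is strictly increasing, since otherwise $Z$ would follow the flow inside $\partial D$. It is also unbounded. Otherwise \eqref{sko} and Gronwall's lemma would give $X^\infty_{t+1}-\phi_1(X^\infty_t)\to0$, while $\phi_1(\overline D)$ is compact in $D$. Thus $(Y,\ell)=(Z,L)\circ K^{-1}$ solves the Skorokhod problem
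\[
\dd Y_r=\Sigma(Y_r)\dd W_r+\beta(Y_r)\dd r+b(Y_r)\dd\ell_r,
\]
and $X^\infty$ is $Y$ indexed by its local time $\ell$.
\end{Rem}

\section{Proof of Theorem \ref{T1}}\label{S2}

In Steps 1--3 we assume that $\Pa$ is continuous and that \eqref{N} holds. We write $X^n=X^{\gamma_n}$ and pass to subsequences freely.

\subsection{Step 1: The time spent away from $E_\eff$ vanishes}

By Assumption~\ref{A2}, the measures $\nu_n=\int_0^\infty e^{-t}\Law(X^n_t)\dd t$ are tight, so we may assume $\nu_n\to\nu$. The Markov property gives $|\nu_nP^{\gamma_n}_s\rho-\nu_n\rho|\le s$. Take $s=t/\gamma_n$. Tightness and Assumption~\ref{A3} then give $\nu_n\rho-\nu_nP_t\rho\to0$ for each $t$. Averaging over $t\in[0,T]$, we obtain
\[
\nu\rho=\lim_n\nu_n\overline P_T\rho\le\nu\big((\overline P_T\rho)^*\big),
\]
where $*$ denotes the upper semicontinuous envelope. By \eqref{N} and Assumption~\ref{A1}, the right side tends to $0$ as $T\to\infty$. Hence $\nu(E_\eff)=1$.

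\subsection{Step 2: Extraction of a c\`adl\`ag limit}

The random measures $\Gamma_n=\delta_{X^n_t}(\mathrm dx)e^{-t}\dd t$ have tight means, so their laws are tight. The processes $Y^n_i=\Pa\ph_i(X^n)$ are tight by \eqref{mart} and the Meyer--Zheng criterion (Appendix~\ref{tools}). By Skorokhod's representation, we may assume that almost surely $\Gamma_n\to\Gamma=\Gamma_t(\mathrm dx)e^{-t}\dd t$ and $Y^n_i\to Y_i$ in measure, with each $Y_i$ c\`adl\`ag.

Since paths may oscillate, we must check that $\Gamma$ comes from a path. By continuity, the image of $\Gamma$ under $(x,t)\mapsto(\Pa\ph_i(x),t)$ is $\delta_{Y_i(t)}e^{-t}\dd t$. With Step 1, this shows that for almost every $t$ the measure $\Gamma_t$ is carried by
\[
\{x\in E_\eff:\ \ph_i(x)=Y_i(t)\text{ for all }i\}.
\]
This set has at most one point. So $\Gamma_t=\delta_{X_t}$, and $X^n\to X$ in measure.

For compact $\cK$, the measures giving no mass to $\cK^c\times[0,T)$ form a closed set. By Assumption~\ref{A2}, there is therefore almost surely a compact $\cK\subset E_\eff$ containing $X_t$ for almost every $t<T$. The map $\Psi=(\ph_i)_i$ is a homeomorphism from $\cK$ onto its compact image. By right continuity, $(Y_i(t))_i\in\Psi(\cK)$ for all $t<T$. Thus $\Psi^{-1}((Y_i)_i)$ is a c\`adl\`ag version of $X$.

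\subsection{Step 3: Identification of the limit}

Along a subsequence, $X^n_t\to X_t$ almost surely for all $t$ in a set $J$ of full measure. Since $\La_0\Pa\ph$ is bounded and continuous at the points of $E_\eff$, the martingales \eqref{mart} converge boundedly, for $t\in J$, to
\[
\mathcal M_t=\ph(X_t)-\int_0^t\La_\eff\ph(X_s)\dd s.
\]
Hence $\E[(\mathcal M_t-\mathcal M_s)F(X_{t_1},\dots,X_{t_k})]=0$ for bounded continuous $F$ and $t_j\le s\le t$ in $J$. By right continuity, $\mathcal M$ is a martingale. Also $\E\ph(X_0)=\lim\mu_n\Pa\ph=\mu\Pa\ph$, so $X_0$ has law $\mu\Pa$. Uniqueness now gives convergence of the full sequence.

This proves sufficiency in (ii). It also proves sufficiency in (i): in the Feller case $\overline P_T\rho$ is continuous, so \eqref{N} follows from Assumption~\ref{A1}.

\subsection{Step 4: Necessity}

Suppose homogenization holds. Extend $\ph\in\cD_\eff$ to an element of $C_b(E)$. For $h>0$ put $G^\gamma(x)=h^{-1}\E_x\int_0^h\ph(X^\gamma_t)\dd t$. Let $G(x)$ be the same quantity for the effective process with initial law $\Pa(x,\cdot)$.

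Given $x_n\to x$, choose $\gamma_n\ge n$ with $|G^{\gamma_n}(x_n)-G(x_n)|\le1/n$. Since $G^{\gamma_n}(x_n)\to G(x)$, the function $G$ is continuous. Moreover $|G-\Pa\ph|\le h\|\La_\eff\ph\|_\infty$, so $\Pa\ph$ is continuous. The laws $\Pa(x_n,\cdot)$ are tight by Assumption~\ref{A2}, and $\cD_\eff$ determines measures. Hence $\Pa$ is continuous.

When $\La_0=0$, we have $P^\gamma_t=P_{\gamma t}$. Since $P_t\Pa=\Pa$, Assumptions \ref{A3}--\ref{A5} hold with $\La_\eff=0$ on $C_b(E_\eff)$. Homogenization gives $\overline P_{\gamma_n}\rho(x_n)\to0$ whenever $x_n\to x$ and $\gamma_n\to\infty$, which implies \eqref{N}. In the same way, convergence at time $1$ gives $P_{\gamma_n}\rho(x_n)\to0$, which is \eqref{U}.

\subsection{Finite-dimensional laws}

Assume \eqref{U} and fix $t>0$. Apply the Markov property at $t-T/\gamma_n$, use Assumptions \ref{A2} and \ref{A3}, and let $T\to\infty$. This gives $\E\rho(X^n_t)\to0$. The pairs $(X^n,X^n_t)$ are tight, and any limit point $(X,\xi)$ has $\xi\in E_\eff$. For continuous $f:E\to[0,1]$, \eqref{mart} gives
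\[
\Big|\E\Big[f(X^n_t)\Big(\frac1h\int_t^{t+h}\Pa\ph(X^n_s)\dd s-\Pa\ph(X^n_t)\Big)\Big]\Big|\le h\|\La_0\Pa\ph\|_\infty .
\]
Letting $n\to\infty$ and then $h\to0$ yields $\E f(\xi)\ph(X_t)=\E f(\xi)\ph(\xi)$. Thus $(\xi,X_t)$ and $(\xi,\xi)$ have the same law, and $\xi=X_t$. This applies jointly to finitely many times.

For the last assertion of (iii), normalize so that $|\ph_i|\le1$ and put
\[
w=\sum_i2^{-i}\big(\Pa(\ph_i^2)-(\Pa\ph_i)^2\big).
\]
This function is continuous, non-negative, and vanishes exactly on $E_\eff$. Jensen's inequality gives $P_tw\le w$, hence $P_Tw\le\overline P_Tw$. By (ii) with $\La_0=0$, the right side tends to $0$ uniformly on compact sets. On any compact set $\rho\le\eps+Cw$ for some $C$, so Assumption~\ref{A2} gives \eqref{U}.\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S3}

Fix an open ball $O\supset\overline D$. After a cut-off away from $\overline D$, we may assume that $b$ has compact support in $O$. Let $\gamma\ge1$ and $V=\gamma\sigma^2$. Write
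\[
\Lt=\dv(a\nabla\,\cdot\,)+\cn,\qquad c=\beta-\dv a\in L^\infty .
\]

\begin{Lem}\label{stay}
Started in $D$ (resp.\ $\overline D$), the process $X^\gamma$ stays in $D$ (resp.\ $\overline D$).
\end{Lem}
\begin{proof}
If $y\notin D$, the path $s\mapsto\phi_{s-t}(y)$, $s\le t$, avoids $D$ and hence solves \eqref{sde}. By joint continuity, almost surely $X^\gamma_t(\phi_{-t}y)=y$ for all $t\ge0$ and $y\notin D$. The maps $X^\gamma_t$ are injective (Appendix~\ref{tools}), so they send $D$ into $D$. By continuity they send $\overline D$ into $\overline D$.
\end{proof}

We also use the \emph{symmetric model}, obtained by Girsanov's theorem on replacing $\beta$ by a bounded Borel version of $\dv a$. It has $c=0$ and inherits Lemma~\ref{stay}. Steps 1--3 use only that $\beta$ is bounded and Borel, so they apply to both models.

\subsection{Step 1: A resolvent estimate uniform in $\gamma$}

Let $H=H^1_0(O)$ and $H_0=H^1_0(D)\subset H$. For $\alpha\ge1$, put $\cA=\alpha-\Lt$ and
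\[
\langle u,\psi\rangle=\int a\nabla u\cdot\nabla\psi+\alpha u\psi,\qquad \|u\|^2=\langle u,u\rangle .
\]
In Steps 1 and 2, the constants $C,\omega,\Lambda$ do not depend on $\sigma,\gamma,\alpha,\lambda$.

\begin{Lem}[Action of the flow]\label{flow}
The maps $u\mapsto u\circ\phi_t$ form a strongly continuous group on $H$, with norms at most $e^{\omega|t|}$. Its generator is $\bn$, with domain $\{u\in H:\bn u\in H\}$. On this domain,
\begin{equation}\label{comm}
\langle\bn u,\psi\rangle+\langle u,\bn\psi\rangle=\cB(u,\psi):=\int a'\nabla u\cdot\nabla\psi+\alpha j'u\psi,
\end{equation}
where $a'$ and $j'$ are bounded and $|\cB(u,\psi)|\le2\omega\|u\|\|\psi\|$ on $H\times H$. For $\lambda>\omega$, the resolvents $R^\pm=(\lambda\mp\bn)^{-1}$ have norm at most $(\lambda-\omega)^{-1}$, and $R^-H_0\subset H_0$.
\end{Lem}
\begin{proof}
A change of variables gives $\langle u\circ\phi_t,\psi\circ\phi_t\rangle=\int a_t\nabla u\cdot\nabla\psi+\alpha j_tu\psi$, where
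\[
j_t=|\det\nabla\phi_{-t}|,\qquad a_t=j_t\,(\nabla\phi_t\,a\,\nabla\phi_t^T)\circ\phi_{-t}.
\]
Since $a$ and $b$ are Lipschitz, $|a_t-a|+|j_t-1|\le C|t|$ for $|t|\le1$. This gives the norm bound. Together with continuity in $L^2$, it gives strong continuity. The generator is identified by the formula $u\circ\phi_t-u=\int_0^t(\bn u)\circ\phi_s\dd s$, valid in $L^2$ for $u\in H$.

Differentiation at $t=0$ gives \eqref{comm}, with $a'$ and $j'$ weak-$*$ limit points of $(a_t-a)/t$ and $(j_t-1)/t$.

If $\chi\in C_c^\infty(D)$ and $t\ge0$, then $\chi\circ\phi_{-t}$ is Lipschitz with support $\phi_t(\operatorname{supp}\chi)\subset D$. So $R^-\chi=\int_0^\infty e^{-\lambda t}\chi\circ\phi_{-t}\dd t$ lies in $H_0$, and density concludes.
\end{proof}

\begin{Pro}\label{res}
There is $\Lambda$ such that, for $\alpha,\lambda\ge\Lambda$, $f\in L^2(D)$ and $g\in H$, the equation
\begin{equation}\label{eq}
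\lambda z-\bn z+V(\cA z-f)=g\qquad\text{in }H^{-1}(O)
\end{equation}
has a unique solution $z=U^\gamma_{\alpha,\lambda}(f,g)$ in $H$. It satisfies
\begin{equation}\label{est}
\|z\|\le C\big(\|f\|_{L^2}+\lambda^{-1}\|g\|\big).
\end{equation}
If $c=0$ and $f=0$, then $\|z\|\le\|g\|/(\lambda-\omega)$. If $f$ and $g$ are bounded, then $|z|\le\|f\|_\infty+\|g\|_\infty$ and
\begin{equation}\label{FK}
z(x)=\E_x\int_0^\infty e^{-\lambda t-\alpha A_t}(Vf+g)(X^\gamma_t)\dd t\qquad(x\in D).
\end{equation}
For fixed $\alpha,\lambda$ and uniformly bounded $f,g$, these functions are equicontinuous on compact subsets of $D$, uniformly in $\gamma$.
\end{Pro}
\begin{proof}
\emph{Existence.} Extend $f$ by zero and replace $V$ by $V+\eps$. The equation is then uniformly elliptic and has a solution $z\in H^2(O)\cap H$. The function $w=\lambda z-\bn z-g$ lies in $H$, and
\[
\int w(\cA z-f)=-\int(V+\eps)(\cA z-f)^2\le0.
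\]
Integrating by parts and using \eqref{comm}, we get
\[
\lambda\|z\|^2\le\omega\|z\|^2+\langle g,z\rangle+\int(\lambda z-\bn z-g)(f+\cn z).
\]
Since $\|z\|_{L^2}\le\alpha^{-1/2}\|z\|$, the terms on the right that are quadratic in $z$ total at most $C(1+\lambda\alpha^{-1/2})\|z\|^2$. For large $\Lambda$ this is at most $\lambda\|z\|^2/2$, and both norm bounds follow. The supremum bound follows from the maximum principle. A weak limit as $\eps\to0$ solves \eqref{eq} and obeys the same bounds.

\emph{Uniqueness.} Let $z$ solve \eqref{eq} with $f=g=0$, and test against $z$. Since $|\nabla V|+V|c|\le C_\gamma\sqrt V$ and $\dv b$ is bounded, Young's inequality gives $(\lambda-C'_\gamma)\|z\|_{L^2}^2\le0$. So uniqueness holds for $\lambda>C'_\gamma$.

Suppose that it holds at $\lambda'$. A homogeneous solution $z$ at $\lambda$ solves \eqref{eq} at $\lambda'$ with $g=(\lambda'-\lambda)z$. By \eqref{est}, $z=0$ if $C|\lambda'-\lambda|<\lambda'$. Finitely many such steps reach any $\lambda\ge\Lambda$.

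\emph{Representation.} On a compact subset of $D$ we may divide \eqref{eq} by $V$. The resulting coefficients are bounded uniformly in $\gamma$. Interior regularity gives uniform $W^{2,p}_{\rm loc}(D)$ bounds for all $p<\infty$, hence equicontinuity. Apply the It\^o--Krylov formula to $e^{-\lambda t-\alpha A_t}z(X^\gamma_t)$ up to the exit times from compact subsets of $D$. These times tend to infinity by Lemma~\ref{stay}. As $z$ is bounded, \eqref{FK} follows.
\end{proof}

\subsection{Step 2: The resolvents converge}

\begin{Pro}\label{lim}
For $\Lambda$ large enough and data as above, there are $v\in H_0$ and $u=R^+(g+v)$ such that $\cA u=f$ in $D$. They do not depend on $\sigma$, and $\|v\|\le C(\|g\|+\lambda\|f\|_{L^2})$. Moreover
\begin{equation}\label{diff}
u-U^\gamma_{\alpha,\lambda}(f,g)=U^\gamma_{\alpha,\lambda}(0,v)\longrightarrow0\quad\text{in }H.
\end{equation}
We write $u=U_{\alpha,\lambda}(f,g)$.
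\end{Pro}
\begin{proof}
With $u=R^+(g+v)$, we look for $v\in H_0$ such that
\begin{equation}\label{LM}
\langle g+v,\psi\rangle+\cB(u,\psi)=\int(f+\cn u)(\lambda\psi+\bn\psi)\qquad(\psi\in H_0).
\end{equation}
Apart from $\langle v,\psi\rangle$, the terms bilinear in $(v,\psi)$ have norm at most $C(\lambda^{-1}+\alpha^{-1/2})\le1/2$. The Lax--Milgram theorem provides $v$ and its bound.

Given $\chi\in H_0$, Lemma~\ref{flow} allows the choice $\psi=R^-\chi$. Since $g+v=\lambda u-\bn u$, identity \eqref{comm} turns the left side of \eqref{LM} into $\langle u,\lambda\psi+\bn\psi\rangle=\langle u,\chi\rangle$. The right side is $\int(f+\cn u)\chi$. Thus $\cA u=f$ in $D$.

For smooth $\psi$, the function $V\psi$ is Lipschitz and vanishes outside $D$, so it lies in $H_0$. Hence $V(\cA u-f)=0$ in $H^{-1}(O)$, and $u$ solves \eqref{eq} with right side $g+v$. Uniqueness gives the identity in \eqref{diff}.

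Finally, for $v'\in C_c^\infty(D)$ we have $U^\gamma_{\alpha,\lambda}(0,v')=U^\gamma_{\alpha,\lambda}(v'/V,0)$, which is $O(1/\gamma)$ by \eqref{est}. These functions are dense in $H_0$ and \eqref{est} is uniform in $\gamma$. So $U^\gamma_{\alpha,\lambda}(0,v)\to0$.
\end{proof}

\subsection{Step 3: The paths converge}

Let $\P^\gamma_x$ be the law of $(Z^\gamma,L^\gamma)$ started at $x$. Let $\theta_s(Z,L)=(Z_{s+\cdot},L_{s+\cdot}-L_s)$ be the shift on $\Omega$.

\paragraph{Limit points.}
Under $\P^\gamma_x$, equation \eqref{sko} holds with $\mathrm dK=\frac{V}{1+V}(Z)\dd s$. The coefficients are uniformly bounded, so these laws are tight for $x\in\overline D$ and $\gamma\ge1$. Krylov's estimate gives
\begin{equation}\label{kry}
\E^\gamma_x\int_0^s|h(Z)|\dd K\le C_s\|h\|_{L^d(D)}.
\end{equation}
This passes to limit points for continuous $h$, and therefore for Borel $h$. In particular $\mathrm dK$ does not charge $\{Z\in\partial D\}$ in the limit. Equation \eqref{sko} also passes to the limit; for Borel $\beta$, approximate it by continuous functions using \eqref{kry}. Since $\int_0^s\sigma^2(Z)\dd L=K_s/\gamma$ under $\P^\gamma_x$, the limiting $\mathrm dL$ is carried by $\{Z\in\partial D\}$.

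For large $k$, $\Lt e^{kx_1}$ is bounded below on $\overline D$ by a positive constant. It\^o's formula then gives $\E_xA_t\le C(1+t)$. Under $\P^\gamma_x$ we have $\tau_t=t+A_t$, so
\begin{equation}\label{tail}
\P^\gamma_x(L_s<t)=\P^\gamma_x(\tau_t>s)\le C(1+t)/s .
\end{equation}
Hence $L_\infty=\infty$ under every limit point.

\paragraph{Uniqueness of the limit.}
Consider the bounded continuous functionals
\[
I=\int_0^\infty e^{-\lambda s}\big(f(Z_s)\dd K_s+g(Z_s)\dd L_s\big).
\]
Here $\lambda\ge\Lambda$ is an integer, and $f,g$ range over a countable subset of $C_c^\infty(O)$ that is dense in $C(\overline D)$. By uniqueness of Laplace transforms, these functionals separate the points of $\Omega$. Their finite products $\Phi=I_1\cdots I_n$ therefore determine laws \cite[Theorem 3.4.5]{EK}.

Put $m^\gamma_\Phi(x)=\E^\gamma_x\Phi$, $\Phi_i=\prod_{j\ne i}I_j$ and $\bar\lambda=\sum\lambda_i$. Split the multiple integral according to its smallest variable, as in Kac's moment formula. The Markov property and \eqref{FK} give
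\begin{equation}\label{kac}
m^\gamma_\Phi=\sum_{i=1}^nU^\gamma_{\bar\lambda,\bar\lambda}\big(f_im^\gamma_{\Phi_i},\,g_im^\gamma_{\Phi_i}\big),\qquad m^\gamma_1=1 .
\end{equation}
For $n\ge1$ we use this formula to regard $m^\gamma_\Phi|_D$ as an element of $H$. By induction and Propositions \ref{res} and \ref{lim}, these functions are uniformly bounded. They converge in $H$, and locally uniformly in $D$, to a function $m_\Phi$ that does not depend on $\sigma$.

Thus $\P^\gamma_x$ converges to a law $\P_x$ that is continuous in $x\in D$. Since $\mu(D)=1$, locally uniform convergence also shows that $(Z^\gamma,L^\gamma)$ converges in law to $\int\P_x\,\mu(\mathrm dx)$. This proves Theorem~\ref{T2}(i).

\subsection{Step 4: The boundary process}

Under $\P^\gamma_x$ we have $X^\gamma_t=Z_{\tau_t}$. For $t>0$, the functional $\tau_t$ is continuous at every path with $\tau_{t-}=\tau_t<\infty$. For a path with $L_\infty=\infty$, this excludes only countably many $t$. Pseudo-path convergence follows. The limit $X^\infty$ is c\`adl\`ag, and it lies in $\partial D$ because $\tau_t$ is in the support of $\mathrm dL$.

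\paragraph{Two reductions.}
Let $\zeta$ be the exit time of $Z$ from $D$. Before $\zeta$ we have $L=0$, and $Z$ is the diffusion generated by $\Lt$.

(a) Let $\Psi$ be bounded and Borel, with $\Psi=\Psi\circ\theta_s$ on $\{s<\zeta,\,L_s=0\}$. \emph{If $\E_y\Psi=0$ for almost every $y\in D$, then this holds for every $y\in D$.} Indeed, by locally uniform convergence of $m^\gamma_\Phi$, the Markov property at time $s$ passes to the limit on $\{Z_s\in D\}$. So
\[
\E_x[\Psi;\,s<\zeta]=\E_x[\E_{Z_s}\Psi;\,s<\zeta].
\]
By \eqref{kry}, this vanishes for almost every $s$. Let $s\to0$.

(b) Up to time $s$, the Girsanov density of $\P^\gamma_x$ with respect to the symmetric model has $L^2$ norm at most $e^{Cs}$, uniformly in $\gamma$. Writing $\widehat\E$ for the symmetric model, we get
\begin{equation}\label{gir}
\E^\gamma_x|\Psi|\le e^{Cs}\big(\widehat\E^\gamma_x\Psi^2\big)^{1/2}
\end{equation}
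whenever $\Psi$ depends only on the path up to time $s$. For bounded continuous $\Psi$ this passes to the limit. So $\P_x\ll\widehat\P_x$ on finite horizons.

\paragraph{Fixed times and the initial law.}
We claim that, for $x\in D$ and $t>0$,
\begin{equation}\label{nojump}
\tau_{t-}=\tau_t\quad\text{and}\quad\tau_0=\zeta\qquad\P_x\text{-almost surely}.
\end{equation}
By (a) and (b), it suffices to treat $c=0$ and almost every $x$.

Fix $\alpha$, and take $f=0$ and a smooth $g\in H$ equal to $1$ on $\overline D$. Let $\Pi$ be the orthogonal projection onto $H_0^\perp$. Define the bounded operator $\mathsf B:H\to H_0$ by $\langle\mathsf Bu,\psi\rangle=\cB(u,\psi)$ for $\psi\in H_0$. Then \eqref{LM} reads $g+v=\Pi g-\mathsf Bu$, that is,
\[
(\lambda-Q)u=\Pi g,\qquad Q=\bn-\mathsf B.
\]
As a bounded perturbation of $\bn$, the operator $Q$ generates a strongly continuous group. Pass to the limit in \eqref{FK} and invert the Laplace transform. By right continuity,
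\[
\int_D\E_xe^{-\alpha(\tau_t-t)}\dd x=\int_De^{tQ}\Pi g\dd x\qquad(t\ge0).
\]
The right side is continuous in $t$, which gives the first claim.

For the second, exhaust $D$ by smooth open sets $D_n$, with exit times $\zeta_n$. The projection $\Pi_ng$ of $g$ onto $H^1_0(D_n)^\perp$ solves $\cA w=0$ in $D_n$ with boundary value $1$. So it equals $\E_xe^{-\alpha\zeta_n}$ there. Since $\Pi_n\to\Pi$ strongly, $\Pi g(x)=\E_xe^{-\alpha\zeta}$ for almost every $x\in D$. As $\tau_0\ge\zeta$, the case $t=0$ gives $\tau_0=\zeta$.

By \eqref{nojump}, the finite-dimensional laws converge at positive times and $X^\infty_0$ has law $\mu\Pa$.

\paragraph{The Markov property.}
The functions $m_\Phi$ need not be continuous up to the boundary, so we use their convergence in $H$. Let $h\in H$ be bounded and continuous in $D$. In the symmetric model, \eqref{FK} and the Post--Widder formula give
\[
\widehat\E^\gamma_x\big[e^{-\alpha A_t}|h|(X^\gamma_t)\big]=\lim_{n\to\infty}\Big(\tfrac ntU^\gamma_{\alpha,n/t}(0,\cdot)\Big)^n|h|\,(x).
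\]
By Proposition~\ref{res} and Fatou's lemma, this function has $L^2(D)$ norm at most $e^{\omega t}\|h\|$. Use \eqref{tail} on $\{\tau_t>s\}$ and \eqref{gir} on its complement. For the original model and $s\ge t$, we obtain
\begin{equation}\label{small}
\int_D\E^\gamma_x\big[1\wedge|h|(X^\gamma_t)\big]\dd x\le C(1+t)/s+Ce^{Cs}\|h\|^{1/2},
\end{equation}
uniformly in $\gamma$.

Choose uniformly bounded $h_n\in C_c^\infty(O)$ with $e^{C2^n}\|h_n-m_\Phi\|^{1/2}\le2^{-n}$, and put $\widetilde m_\Phi=\limsup h_n$. Start from the uniform law on $D$. Let $F$, with $|F|\le1$, be a continuous function of $Z_0$ and of finitely many $Z_{\tau_r}$ with $0<r\le t$. The Markov property of $X^\gamma$ gives
\[
\big|\E^\gamma\big[F\,(\Phi\circ\theta_{\tau_t}-h_n(Z_{\tau_t}))\big]\big|\le\E^\gamma|m^\gamma_\Phi-h_n|(X^\gamma_t).
\]
By \eqref{nojump}, the left side converges as $\gamma\to\infty$. By \eqref{small} with $s=2^n\ge t$, its limit is at most $C(1+t)2^{-n}$. These bounds are summable and independent of $F$. Hence
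\[
\E\big[\Phi\circ\theta_{\tau_t}\,\big|\,Z_0,\ X^\infty_r,\ r\le t\big]=\widetilde m_\Phi(X^\infty_t).
\]
Tested against any fixed bounded functional of $(X^\infty_r)_{r\le t}$, this identity holds under $\P_x$ for almost every $x$. By (a), it holds for every $x\in D$.

The countably many $\Phi$ determine laws, and $X^\infty_{t+r}=X^\infty_r\circ\theta_{\tau_t}$. So the conditional law of the future is a Borel function of $X^\infty_t$ that depends neither on $t>0$ nor on $x$. This proves (ii).

\paragraph{The resolvent equation.}
After a cut-off, we may assume $g\in H$. Let $u^\gamma(x)=\E_x\int_0^\infty e^{-\lambda t}g(X^\gamma_t)\dd t$. By (ii), $u^\gamma\to u$ boundedly on $D$. The identity $1=e^{-\alpha A_t}+\int_0^t\alpha e^{-\alpha A_r}\dd A_r$ and the Markov property give $u^\gamma=U^\gamma_{\alpha,\lambda}(\alpha u^\gamma,g)$ on $D$. By \eqref{est} and \eqref{diff},
\begin{equation}\label{zero}
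u=U_{\alpha,\lambda}(\alpha u,g)\quad\text{on }D.
\end{equation}
Proposition~\ref{lim} now gives (iii), and Theorem~\ref{T2} is proved.\qed

\subsection{Proof of Theorem \ref{T3}}

The following lemma is proved in Appendix~\ref{hold}.

\begin{Lem}\label{holder}
Assume \eqref{cdc}. For $\Lambda$ large enough, bounded $f$ and Lipschitz $g\in H$, the functions $u,v$ of Proposition~\ref{lim} are H\"older continuous, and $v=0$ on $\partial D$. For $f=0$ and fixed $\alpha,g$, the H\"older norm of $v$ is bounded uniformly in $\lambda$.
\end{Lem}

It follows that $|v|\le\eps+C_\eps\sigma^2$ on $\overline D$. By \eqref{FK} and \eqref{diff},
\[
|u-U^\gamma_{\alpha,\lambda}(f,g)|\le\eps+C_\eps/\gamma\quad\text{on }D.
\]
The right side of \eqref{FK} is continuous on $\overline D$ for continuous $f,g$. So it converges uniformly on $\overline D$, first for smooth data and then, by density, for continuous data. By \eqref{kac}, each $m^\gamma_\Phi$ converges uniformly on $\overline D$.

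This gives Theorem~\ref{T2}(i), and pseudo-path convergence, for every $\mu$. It also shows that $(\P_x)_{x\in\overline D}$ is weakly continuous and Markov, hence strong Markov.

Let $y\in\partial D$. Take $f=0$ and $g=1$ on $\overline D$. Since $u=R^+(g+v)$,
\[
\int_0^\infty\lambda e^{-\lambda t}\,\E_ye^{-\alpha(\tau_t-t)}\dd t=\int_0^\infty\lambda e^{-\lambda t}\big(1+v(\phi_ty)\big)\dd t .
\]
By Lemma~\ref{holder}, the right side tends to $1$ as $\lambda\to\infty$. So $\tau_0=0$ and $X^\infty_0=y$ almost surely.

Now fix $t>0$. On $\{\tau_{t-}>t\}$ we have $K_{\tau_{t-}}>0$, so some rational $s$ satisfies $Z_s\in D$ and $L_s<t$. The Markov property at $s$ and \eqref{nojump} give $\tau_t=\tau_{t-}$. On $\{\tau_{t-}=t\}$ we have $L_t=t$ and $Z_t\in\partial D$, and the Markov property at $t$ gives $\tau_t=t$. Thus $Z_{\tau_t}$ is $\P_y$-almost surely a continuous functional.

This gives convergence of the finite-dimensional laws, and continuity of $y\mapsto\Law_y(X^\infty_t)$. With the strong Markov property at $\tau_t$, it shows that $X^\infty$ is Feller.

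The resolvents of Lipschitz functions $g$ form a core. By \eqref{zero} and Lemma~\ref{holder}, each is the boundary value $\ph$ of a function $u\in C(\overline D)$ with $\Lt u=0$. So $u=\Pa\ph$. Finally $\bn u=\lambda u-g-v$ extends continuously to $\overline D$, with boundary value $\lambda\ph-g$.\qed

\section{Examples}\label{S4}

\subsection{A deterministic dominant process}

On the circle $\R/2\pi\mathbb Z$, take $\La_1=\sin^2(x/2)\partial_x$ and $E_\eff=\{0\}$. This flow is used in \cite{FR} to show that \eqref{U} can fail when the hitting point is not random. Take $\La_0=\partial_x$. Assumptions \ref{A1}--\ref{A5} hold, with $\cD_\eff$ the constants, so Theorem~\ref{T1} gives $X^\gamma\to0$ as a pseudo-path.

The motion has period $2\pi/\sqrt{1+\gamma}$. Started at $0$, it satisfies $X^\gamma_1=\pi$ whenever $\sqrt{1+\gamma}$ is an odd multiple of $\pi$. So the two modes of convergence in Theorem~\ref{T1} do require different conditions.

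\subsection{Diffusion in a star-shaped set}\label{star}

Let $D$ be any bounded open set that is star-shaped about $0$. Near $\overline D$, let $b(x)=-k(x)x$ with $k\ge0$ Lipschitz. Then $\phi_t(D)\subset D$, so Theorem~\ref{T2} applies to every $\Lt$ and $\sigma$ as in Section~\ref{ell}. In the plane, Theorem~\ref{T3} applies as well, even if the boundary is nowhere differentiable.

In $\R^3$, take $\Lt=\Delta$ and let $D$ be a ball with a radial Lebesgue thorn removed. The tip is irregular, so $\Pa$ is discontinuous and the theorem of \cite{FR} does not apply. Theorem~\ref{T2} still does. For $k=0$, Theorem~\ref{T1}(i) shows that homogenization fails for some convergent sequence of initial laws. Hence the restriction $\mu(D)=1$ cannot simply be deleted.

\appendix
\section{Classical tools}\label{tools}

\paragraph{The Meyer--Zheng criterion.}
Consider uniformly bounded real c\`adl\`ag processes, each the sum of a martingale and a drift with uniformly bounded density. They are tight for the pseudo-path topology, and their limit points are c\`adl\`ag \cite[Theorem 4]{MZ}. Paths $x^n$ converge in measure to a path $x$ if and only if $\delta_{x^n_t}e^{-t}\dd t\to\delta_{x_t}e^{-t}\dd t$ weakly; see \cite[Lemma 1]{MZ} and \cite[Appendix A]{FR}.

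\paragraph{Stochastic flows.}
An equation with globally Lipschitz coefficients has a version that is jointly continuous in $(t,x)$. Almost surely, $x\mapsto X_t(x)$ is a homeomorphism for all $t$ \cite[Chapter II]{Ku}.

\paragraph{Elliptic equations.}
Consider a uniformly elliptic operator with Lipschitz leading coefficients, bounded lower order coefficients and non-positive zero order term. In a smooth bounded domain, its Dirichlet problem with right side in $L^p$, $1<p<\infty$, is uniquely solvable in $W^{2,p}$. The maximum principle holds for $p\ge d$. Bounded $H^1$ solutions with bounded right side belong to $W^{2,p}_{\rm loc}$, with bounds depending only on the data and the supremum norm \cite[Theorems 8.8, 9.1, 9.11, 9.15, Lemma 9.16]{GT}.

\paragraph{Krylov's estimate.}
If $\mathrm dZ=\vartheta\dd W+\eta\dd s$ with bounded progressive coefficients, then
\[
\E\int_0^s\det(\vartheta\vartheta^T)^{1/d}|h(Z)|\dd r\le C\|h\|_{L^d},
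\]
where $C$ depends only on $d$, $s$ and the bounds. It\^o's formula holds for $W^{2,p}$ functions, $p>d$, up to the exit time from a bounded region where $\vartheta$ is uniformly non-degenerate \cite[Chapter 2]{Kr}.

\section{Proof of Lemma \ref{holder}}\label{hold}

Extend functions by zero, and write $B_r=B(y,r)$. We use the classical energy decay estimate under \eqref{cdc}. There is $\delta_0\in(0,1)$ such that, for $y\in\R^d$ and $r\le R\le1$, any $w\in H_0$ with $\dv(a\nabla w)=0$ in $D\cap B_R$ satisfies
\begin{equation}\label{decay}
\int_{B_r}|\nabla w|^2\le C(r/R)^{d-2+2\delta_0}\int_{B_R}|\nabla w|^2 .
\end{equation}
For $y\in\partial D$, this combines Caccioppoli's inequality, local boundedness and the boundary H\"older estimate \cite[Chapters 3 and 6]{HKM} with the capacitary Poincar\'e inequality \cite[Chapter 14]{Ma}:
\begin{equation}\label{poinc}
\int_{B_R}w^2\le CR^2\int_{B_R}|\nabla w|^2\qquad(w\in H_0,\ y\in\partial D).
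\end{equation}
For other centres, use the interior estimate up to radius $\dist(y,\partial D)$, and the estimate at a nearest boundary point beyond it.

Fix $0<\delta<\delta_0$, $q=d-2+2\delta$ and $0<\eta<r_0\le1$. Put
\[
[F]^2=\sup_{y\in\R^d,\ \eta\le r\le r_0}r^{-q}\int_{B(y,r)}|F|^2,\qquad N(w)=[w]+[\nabla w].
\]
The truncation at $\eta$ makes $N$ finite on $H$. Below, $C$ does not depend on $\eta,r_0,\alpha,\lambda$. The image of a ball under $\phi_t$ is covered by $Ce^{Ct}$ balls of the same radius. Hence $N(w\circ\phi_t)\le Ce^{Ct}N(w)$ and, for large $\Lambda$,
\begin{equation}\label{Nu}
N(u)\le C\lambda^{-1}N(g+v).
\end{equation}

By \eqref{LM}, $\int a\nabla v\cdot\nabla\psi=\int F\cdot\nabla\psi+h\psi$ for $\psi\in H_0$, where
\[
F=-a\nabla g-a'\nabla u+(f+\cn u)b,\qquad h=-\alpha(g+v+j'u)+\lambda(f+\cn u).
\]
The solution $v_1\in H^1_0(D\cap B_R)$ of the same equation has energy at most $C\int_{B_R}(|F|^2+R^2h^2)$. Apply \eqref{decay} to $v-v_1$. For $\eta\le r\le R\le r_0$, this gives
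\[
\int_{B_r}|\nabla v|^2\le C(r/R)^{d-2+2\delta_0}\int_{B_R}|\nabla v|^2+CR^q\big([F]+r_0[h]\big)^2 .
\]
Iterating with a fixed small ratio $r/R$, we get $[\nabla v]\le C([F]+r_0[h])+C_{r_0}\|v\|$.

By Poincar\'e's inequality, the means of $v$ on concentric balls with radii comparable to $r$ differ by at most $Cr^\delta[\nabla v]$. Summing over dyadic radii gives $[v]\le C[\nabla v]+C_{r_0}\|v\|$. Together with \eqref{Nu}, these bounds yield
\[
N(v)\le C(\lambda^{-1}+\alpha r_0)N(v)+C\big(\alpha N(g)+\lambda\|f\|_\infty\big)+C_{r_0}\|v\|.
\]
Choose $\Lambda$, and then $r_0=r_0(\alpha)$, so that the first coefficient is at most $1/2$. Absorb that term and let $\eta\to0$.

Morrey's lemma shows that $v$ is $\delta$-H\"older, and by \eqref{Nu} so is $u$. For $f=0$ the bound on $v$ is uniform in $\lambda$, because $\|v\|\le C\|g\|$. Finally, \eqref{poinc} gives $R^{-d}\int_{B_R}v^2=O(R^{2\delta})$ at boundary points, so $v=0$ on $\partial D$.\qed

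\end{document}
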